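\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the Existence and Uniqueness of Dually Flat Structures in
Quantum Information Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\eop}{\hspace{\fill}$\Box$\medskip}

\begin{document}
\maketitle
\begin{abstract}
We show that a monotone metric on the invertible density matrices of size
$N\geq3$ admits a pair of mutually dual flat connections, locally or globally,
if and only if it is a multiple of the Bogoliubov-Kubo-Mori metric or of the
Wigner-Yanase metric. Nothing is assumed about the form or the symmetry of the
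connections. In the first case they must be the exponential and mixture
connections, and in the second no such pair on the state space is unitarily
invariant. We also classify the globally dually flat monotone metrics for $N=2$.
\end{abstract}

\section{Introduction}

Classical information geometry rests on two facts about the probability simplex.
Up to a factor, it carries a single Riemannian metric that is contracted by
Markov maps \cite{Chentsov}, and this metric is dually flat \cite{Amari}. The
second fact supplies the potentials, the Legendre transform and the Pythagorean
theorem. For density matrices the first fact fails, since Petz \cite{Petz} found
a monotone metric for each symmetric operator monotone function. One would then
like to know for which of these metrics the second fact survives. This is the
quantum case of the problem, posed in \cite{AmariNagaoka}, of recognising the
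Riemannian manifolds that admit a dually flat structure.

The known uniqueness theorems begin by restricting the connections. Grasselli
and Streater \cite{GrasselliStreater} fixed the exponential and mixture
connections, and showed that a monotone metric making them dual is a multiple of
the Bogoliubov-Kubo-Mori ({\em BKM}) metric (see also
\cite{Nagaoka,AmariNagaoka}). Grasselli \cite{Grasselli} characterised the
Wigner-Yanase-Dyson ({\em WYD}) metrics in the same way, using the
$\pm\alpha$-connections. The same metrics appear if the dual coordinates are
required to be functions of the density matrix in the sense of functional
calculus \cite{HasegawaPetz,GibiliscoIsola2}, or, as Jen\v{c}ov\'a
\cite{Jencova2} proved, if the connections are required to come from a
quasi-entropy. The connections of the sandwiched R\'enyi divergences are treated
in \cite{TakahashiFujiwara}. Such restrictions matter, for Fujiwara
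\cite{Fujiwara} showed that {\em every} monotone metric on a two-level system has
a local dually flat structure. He also pointed out how little was known in
general beyond the {\em BKM} example.

Here we place no restriction on the connections. They need not be unitarily
invariant, and they may be defined on an arbitrarily small open set. After fixing
notation in \S2, we show in \S3 that, for $N\geq3$ levels, the first Pontryagin
form of a monotone metric vanishes exactly for the {\em WYD} metrics. That this
form obstructs dual flatness is an observation of Amari and Armstrong
\cite{AmariArmstrong}. In \S4 we prove that each {\em WYD} metric, other than the
Wigner-Yanase metric, determines its own connections. In \S5 we deduce that
exactly two monotone metrics on the state space are dually flat, and that the
{\em BKM} metric with the exponential and mixture connections is the only
unitarily invariant example. Two-level systems behave differently, and we
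classify them in \S6.

\section{Monotone Metrics and the $\alpha$-Connections}

Let $\A$ be the space of Hermitian $N\times N$ matrices and $\A_0$ its traceless
part. We write $\Mh\subset\A$ for the positive definite matrices, $\M$ for those
of unit trace, and $\rho_0={\bf1}/N$. The tangent spaces of $\Mh$ and $\M$ are
identified with $\A$ and $\A_0$. By a monotone metric we mean a member of a
family of metrics on $\M$, one for each $N$, that is contracted by completely
positive trace preserving maps. Let $L_\rho$ and $R_\rho$ denote left and right
multiplication by $\rho$.

\begin{theorem}[Petz \cite{Petz}]
Up to a constant factor, the monotone metrics $g$ are the restrictions to $\M$ of
\[
\hat g_\rho(X,Y)=\Tr\left(X\,c(L_\rho,R_\rho)Y\right),\qquad
c(x,y)=\frac{1}{yf(x/y)},
\]
where $f>0$ is operator monotone on $(0,\infty)$, $f(t)=tf(1/t)$ and $f(1)=1$.
\end{theorem}

We always take the factor to be $1$, and use the same formula for $\hat g$ on all
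of $\Mh$. Since $f$ is real analytic, so is $\hat g$, as one sees by writing
$c(L_\rho,R_\rho)$ as a double Cauchy integral.

Let $D$ be the Levi-Civita connection of $g$ and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ its
curvature. Let $\hat R$ be the curvature of $\hat g$, and put
\[
\Lambda(X,Y)Z=g(Y,Z)X-g(X,Z)Y,\qquad S=R-\tfrac14\Lambda .
\]
If the points of $\Mh$ are written as $t\rho$ with $\rho\in\M$, then
$\hat g=dt^2/t+t\,g$. In particular, the radial field $\nu=t\partial_t$ is the
unit normal along $\M$. By the curvature formulae for warped products
\cite[Proposition 7.42]{ONeill}, $\hat R$ vanishes when any of its arguments is
$\nu$, and
\begin{equation}\label{cone}
\hat R(X,Y)Z=S(X,Y)Z\qquad\text{for vector fields $X,Y,Z$ on $\M$.}
\end{equation}

A {\em dual pair} on a Riemannian manifold consists of two smooth torsion-free
connections with $Xg(Y,Z)=g(\nabla_XY,Z)+g(Y,\nabla^*_XZ)$. It has
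{\em constant curvature} $\kappa$ if the curvature of $\nabla$ is $\kappa\Lambda$.
The same then holds for $\nabla^*$. The pair is {\em flat} if $\kappa=0$, and a
metric that has a flat pair is {\em dually flat}. Two coordinate systems
$\theta,\eta$ are {\em dual} if $g=\sum_id\theta^i\otimes d\eta_i$. The
connections for which they are affine then form a flat pair.

Given $\alpha\in\mathbb R$, put $p=(1-\alpha)/2$, $q=(1+\alpha)/2$ and
$\ell_\alpha(\rho)=(\rho^p-1)/p$, to be read as $\log\rho$ when $p=0$. The
{\em WYD} metric is
$\hat g^\alpha(X,Y)=\Tr\left(d\ell_\alpha(X)\,d\ell_{-\alpha}(Y)\right)$, with
kernel
\begin{equation}\label{wyd}
c_\alpha(x,y)=\frac{(\ell_\alpha(x)-\ell_\alpha(y))
(\ell_{-\alpha}(x)-\ell_{-\alpha}(y))}{(x-y)^2}.
\end{equation}
Its restriction $g^\alpha=g^{-\alpha}$ is the {\em BKM} metric for $\alpha=\pm1$
and the Wigner-Yanase metric for $\alpha=0$.

\begin{theorem}[Hasegawa and Petz \cite{HasegawaPetz}]\label{hp}
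The metric $g^\alpha$ is monotone if and only if $|\alpha|\leq3$.
\end{theorem}

Let $\hat\nabla^{(\alpha)}$ be the pull-back by $\ell_\alpha$ of the standard
connection on $\A$. Then $\hat\nabla^{(\pm\alpha)}$ is a flat pair for
$\hat g^\alpha$. Orthogonal projection gives a dual pair $\nabla^{(\pm\alpha)}$ on
$(\M,g^\alpha)$, which for $\alpha=1$ consists of the exponential and mixture
connections. From $d\ell_\alpha(\nu)=\rho^p$ we get
$\hat\nabla^{(\alpha)}_X\nu=pX$. By duality,
$\hat\nabla^{(\alpha)}_XY=\nabla^{(\alpha)}_XY-q\,g^\alpha(X,Y)\nu$ for $X,Y$
tangent to $\M$. Hence the pair $\nabla^{(\pm\alpha)}$ has constant curvature
$pq=(1-\alpha^2)/4$, as was found in \cite{Jencova1}.

\section{Duality and the Pontryagin Form}

Call a tensor $K$ {\em symmetric} if $g(K_XY,Z)$ is symmetric in all three
arguments. Dual pairs are exactly the pairs $D\pm K$ with $K$ symmetric
\cite{AmariNagaoka}. We regard $K$ as a $1$-form with values in endomorphisms, so
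that $(K\wedge K)(X,Y)=[K_X,K_Y]$. The curvature of $D+K$ is
\[
R(X,Y)+(D_XK)_Y-(D_YK)_X+[K_X,K_Y].
\]
The two middle terms are self-adjoint and the other two are skew. So a pair of
constant curvature $\kappa$ satisfies the Gauss equation
\begin{equation}\label{gauss}
R+K\wedge K=\kappa\Lambda .
\end{equation}

We need two consequences of this equation. The first is, for $\beta=0$, due to
Amari and Armstrong \cite{AmariArmstrong}. The second has the advantage of being
linear in $K$ once $T$ is given.

\begin{lemma}\label{identities}
Let $K$ be a symmetric tensor on a Euclidean space, let $\beta\in\mathbb R$, and
put $T=-K\wedge K-\beta\Lambda$. Then $\Tr(T\wedge T)=0$, and
\begin{equation}\label{linear}
[T(X,Y),K_Z]+[T(Y,Z),K_X]+[T(Z,X),K_Y]=0 .
\end{equation}
\end{lemma}
\pf Write an orthonormal coframe as a column $\vartheta$, so that
$\Lambda=\vartheta\wedge\vartheta^t$. The symmetry of $K$ gives
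$K\wedge\vartheta=0$ and $\vartheta^t\wedge K=0$. Also
$\vartheta^t\wedge\vartheta=0$. Hence $K\wedge\Lambda$, $\Lambda\wedge K$ and
$\Lambda\wedge\Lambda$ vanish. It follows that $T\wedge K=K\wedge T$, which
is~(\ref{linear}), and that $T\wedge T=K\wedge K\wedge K\wedge K$. The trace of
this product vanishes, because moving the first factor to the end changes its
sign.\eop

Define $P=\Tr(\hat R\wedge\hat R)$, a constant multiple of the first Pontryagin
form of $\hat g$. By~(\ref{cone}), $P$ is the pull-back to $\Mh$ of
$\Tr(S\wedge S)$, and the latter equals $\Tr(R\wedge R)$ by the first Bianchi
identity. To compute $P$, we introduce for $s,t>0$ the signed length
\[
\delta(s,t)=(x-y)\sqrt{c(x,y)},\qquad x=s^2/4,\quad y=t^2/4 .
\]
By symmetry and homogeneity, $\delta(s,t)=(s-t)\varphi(\log(s/t))$, where
$\varphi$ is positive, even and analytic, and $\varphi(0)=1$. Put
\[
\Gamma_u(s,t)=\frac{\delta(s,u)^2+\delta(t,u)^2-\delta(s,t)^2}
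{2\,\delta(s,u)\,\delta(t,u)},\qquad
\Delta_u(s_1,s_2,s_3)=\det\left(\Gamma_u(s_i,s_j)\right)_{i,j=1}^3 .
\]
The numerator of $\Gamma$ vanishes on $s=u$ and on $t=u$. So $\Gamma$ and
$\Delta$ are analytic for all positive arguments, with $\Gamma_u(s,s)=1$ and
$\Gamma_u(u,t)=\partial_u\delta(u,t)$. If $|\delta|$ were the chord length of a
curve, $\Delta_u$ would be the Gram determinant of three unit chords issuing from
the point $u$. It thus measures the failure of the curve to lie in a plane.

\begin{lemma}\label{gram}
If $N\geq3$ and $P=0$, then for all $s_1,\ldots,s_N>0$,
\begin{equation}\label{planar}
\sum_{l=1}^N\Delta_{s_l}(s_1,s_2,s_3)=0 .
\end{equation}
\end{lemma}
\pf Let $W=\{s_1>\cdots>s_N>0\}$, and define $\pi:U(N)\times W\to\Mh$ by
$\pi(U,s)=U\operatorname{diag}(s_i^2/4)U^*$. Put $d_{ij}=|\delta(s_i,s_j)|$ and
$\Delta_l=\Delta_{s_l}(s_1,s_2,s_3)$. In terms of matrix units, let
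\[
a_{ij}=E_{ij}-E_{ji},\qquad b_{ij}=\sqrt{-1}\,(E_{ij}+E_{ji})\qquad(i\neq j),
\]
regarded as left-invariant vector fields. For the form
$\langle\cdot,\cdot\rangle=\pi^*\hat g$, the fields
$\partial_i=\partial/\partial s_i$ and $a_{ij},b_{ij}$ $(i<j)$ are mutually
orthogonal, with squared lengths $1$, $2d_{ij}^2$ and $2d_{ij}^2$. The diagonal
left-invariant fields are annihilated by $\pi_*$. Normalising, we obtain an
orthonormal frame of $\pi^*T\Mh$. We write $\bar X$ for the normalisation of $X$,
and $d_X=d_{ij}$ when $X$ is $\pm a_{ij}$ or $b_{ij}$.

Koszul's formula holds for the pulled-back Levi-Civita connection $\hat D$. It
shows that the frame is parallel along each $\partial_i$. For $J,X,Y$ among the
$\pm a_{ij},b_{ij}$ it gives
\[
2\langle\hat D_JX,Y\rangle=\langle[J,X],Y\rangle-\langle[X,Y],J\rangle
+\langle[Y,J],X\rangle,\qquad
2\langle\hat D_J\partial_m,X\rangle=\partial_m\langle J,X\rangle ,
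\]
and $\langle\hat D_J\partial_m,\partial_i\rangle=0$. The coefficient of $Y$ in
$[J,X]$ is $(\ad J)_{YX}=-\frac12\Tr([J,X]Y)$, which is alternating in $J,X,Y$.
Therefore
\begin{equation}\label{koszul}
\langle\hat D_J\bar X,\bar Y\rangle=
(\ad J)_{YX}\,\frac{d_X^2+d_Y^2-d_J^2}{2d_Xd_Y},\qquad
\hat D_J\partial_m=\sqrt2\,(\partial_md_J)\,\bar J .
\end{equation}

Now restrict to $SO(3)\times W$, where $SO(3)$ acts on the first three
coordinates. Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$, and put
$J_k=a_{ji}$. Then $[J_i,J_j]=J_k$ and $\Tr J_k^2=-2$, and the dual forms obey
$d\omega^k=-\omega^i\wedge\omega^j$. The connection form is
$A=\sum_kA_k(s)\,\omega^k$, with $A_k$ given by~(\ref{koszul}) for $J=J_k$. The
list of blocks below shows that the skew matrices $A_1,A_2,A_3$ have their
non-zero entries in disjoint positions. So $\Tr(A_i\partial_mA_j)=0$ for
$i\neq j$, and the Chern-Simons form \cite{ChernSimons} is
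\begin{gather*}
\Tr\left(A\wedge dA+\tfrac23A\wedge A\wedge A\right)
=F(s)\,\omega^1\wedge\omega^2\wedge\omega^3,\\
F=-\sum_k\Tr A_k^2+2\Tr\left(A_1[A_2,A_3]\right).
\end{gather*}
Its differential $dF\wedge\omega^1\wedge\omega^2\wedge\omega^3$ is the pull-back
of $P$. Hence $F$ is constant on $W$.

To evaluate $F$, put, for $l\neq i,j$,
\[
\gamma_k^l=\frac{d_{il}^2+d_{jl}^2-d_{ij}^2}{2d_{il}d_{jl}},\qquad
\gamma_k=\gamma_k^k,
\]
and let $\mu_{km}=\partial_kd_{km}$. Replacing $\delta$ by $|\delta|$ only
multiplies the rows and the corresponding columns of our determinants by signs.
So
\begin{align*}
\Delta_l&=1-\sum_k(\gamma_k^l)^2+2\gamma_1^l\gamma_2^l\gamma_3^l&&(l>3),\\
\Delta_k&=1-\gamma_k^2-\mu_{ki}^2-\mu_{kj}^2+2\gamma_k\mu_{ki}\mu_{kj}&&(k\leq3).
\end{align*}
We also have
\begin{equation}\label{cosines}
\gamma_1^2+\gamma_2^2+\gamma_3^2+2\gamma_1\gamma_2\gamma_3=1 .
\end{equation}
This is the relation between the cosines of the angles of a triangle. It is a
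rational identity in the sides, so it needs no triangle inequality. The matrices
$A_k$ are block diagonal, with three kinds of non-zero block.

(i) For each $l>3$ there are two blocks, spanned by
$\bar a_{1l},\bar a_{2l},\bar a_{3l}$ and by
$\bar b_{1l},\bar b_{2l},\bar b_{3l}$. On either of them $A_k$ is the $3\times3$
matrix $\gamma^l_kJ_k$. Each contributes
$2\sum_k(\gamma_k^l)^2-4\gamma^l_1\gamma^l_2\gamma^l_3=2(1-\Delta_l)$ to $F$.

(ii) On the span of $\bar b_{23},\bar b_{31},\bar b_{12}$ we have
$A_k=-\gamma_kJ_k$. The contribution is
$2\sum_k\gamma_k^2+4\gamma_1\gamma_2\gamma_3=2$.

(iii) On the span of $\bar J_1,\bar J_2,\bar J_3,\partial_1,\ldots,\partial_N$ we
have $A_k=\gamma_kJ_k+B_k$. Here $J_k$ acts on the first three vectors, and
\[
B_k=\bar J_kn_k^t-n_k\bar J_k^t,\qquad
n_k=\sqrt2\,(\mu_{ij}\partial_i+\mu_{ji}\partial_j).
\]
Products with an odd number of factors $B$ are traceless. Moreover
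$\Tr B_k^2=-2|n_k|^2$ and $[B_i,B_j]=(n_i\cdot n_j)J_k=2\mu_{ki}\mu_{kj}J_k$. The
contribution is therefore
\[
2\sum_k\gamma_k^2-4\gamma_1\gamma_2\gamma_3
+4\sum_k\left(\mu_{ki}^2+\mu_{kj}^2-2\gamma_k\mu_{ki}\mu_{kj}\right),
\]
which by~(\ref{cosines}) equals $-2+4\sum_{k\leq3}(1-\Delta_k)$.

Adding up, we find $F=4N-4\sum_{l=1}^N\Delta_l$. Thus $\sum_l\Delta_l$ is
constant on $W$, and by analyticity on $(0,\infty)^N$. It vanishes when
$s_1=s_2$, which proves~(\ref{planar}).\eop

The equation~(\ref{planar}) can be solved completely.

\begin{theorem}\label{pontryagin}
For a monotone metric with $N\geq3$, the following are equivalent:
\begin{itemize}
\item[(a)] $\hat g$ is dually flat on some non-empty open subset of $\Mh$;
\item[(b)] $g$ has a dual pair of constant curvature on some non-empty open
subset of $\M$;
\item[(c)] $P=0$;
\item[(d)] $g=g^\alpha$ for some $\alpha\in[0,3]$.
\end{itemize}
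\end{theorem}
\pf We saw in \S2 that (d) implies (a) and (b). By~(\ref{gauss}) and
lemma~\ref{identities}, applied to $T=\hat R$ or $T=S$, either of these makes $P$
vanish on an open set. Analyticity then gives (c). Assume now (c), so
that~(\ref{planar}) holds.

For the moment we allow $\alpha$ to be real or purely imaginary. In both cases
(\ref{wyd}) is a positive kernel, and
\[
\varphi_\alpha(v)=\left(\frac{\sinh(pv)\sinh(qv)}{4pq\sinh^2(v/2)}\right)^{1/2}
=1+\frac{\alpha^2}{24}v^2+\cdots .
\]
The number $\delta_\alpha(s,t)^2$ is the value of the quadratic form $z_1z_2$ on
a chord of the curve $(\ell_\alpha,\ell_{-\alpha})$ in $\mathbb C^2$. Any three
chords are linearly dependent, so $\Delta$ vanishes identically for $c_\alpha$.

Choose $\alpha$ so that $\varphi$ and $\varphi_\alpha$ have the same coefficient
of $v^2$, and suppose that $\varphi\neq\varphi_\alpha$. Then
$\varphi-\varphi_\alpha=av^{m-1}+\cdots$, with $a\neq0$ and $m\geq5$ odd. Write
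$\sigma=s-u$ and $\tau=t-u$, and let $O_j$ stand for an analytic function
vanishing to order at least $j$ at $s=t=u=1$. Thus
$\delta-\delta_\alpha=a(s-t)^m+O_{m+1}$. We factorise
$\varepsilon:=1-\Gamma_u(s,t)$ as $GH$, where
\[
G=\frac{\delta(s,t)-\delta(s,u)+\delta(t,u)}{\sigma\tau},\qquad
H=\frac{\delta(s,t)+\delta(s,u)-\delta(t,u)}
{2\varphi(\log(s/u))\,\varphi(\log(t/u))}.
\]
Both factors are analytic. The first is linear in $\delta$ and vanishes for
$\delta=s-t$, so $G=O_1$. The second satisfies $H=\sigma-\tau+O_3$ and
$H-H_\alpha=O_m$. It follows that
\begin{equation}\label{expansion}
\varepsilon_\alpha=-\frac{\alpha^2}{8}(\sigma-\tau)^2+O_3,\qquad
\varepsilon-\varepsilon_\alpha=-a\,e_m(\sigma,\tau)+O_m ,
\end{equation}
where $e_m$ is the homogeneous polynomial of degree $m-1$ given by
\[
e_m(\sigma,\tau)=(\sigma-\tau)\,\frac{\sigma^m-\tau^m-(\sigma-\tau)^m}{\sigma\tau}.
\]
If $\alpha=0$, then $\varepsilon_\alpha$ vanishes identically.

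Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the values of $\varepsilon$ at
$(s,t)=(s_1,s_2)$, $(s_2,s_3)$, $(s_1,s_3)$. Expanding the determinant gives
\[
\Delta_u=Q(\varepsilon_1,\varepsilon_2,\varepsilon_3)
-2\varepsilon_1\varepsilon_2\varepsilon_3,\qquad
Q(z)=z_3(2z_1+2z_2-z_3)-(z_1-z_2)^2 .
\]
In~(\ref{planar}) take $(s_1,s_2,s_3)=(1-h,1,1+h)$, and $s_l=1$ for $l>3$. For
each $u=s_l$, the three values of $(\sigma-\tau)^2$ are $h^2(1,1,4)$. The three
values of $e_m$ are $h^{m-1}z$, where
\[
z=\begin{cases}
(m,\ m,\ 2^{m+1}-4)&\text{if }u=1,\\
(m,\ 2^{m-1}-1,\ m2^{m-1})&\text{if }u=1-h,\\
(2^{m-1}-1,\ m,\ m2^{m-1})&\text{if }u=1+h.
\end{cases}
\]
Since $m\geq5$, in every case $2z_1+2z_2-z_3<0$, and hence also $Q(z)<0$. We now
use~(\ref{expansion}) and the vanishing of $\Delta$ for $c_\alpha$, obtaining
\[
\Delta_u=\begin{cases}
\frac12\alpha^2a\,(2z_1+2z_2-z_3)\,h^{m+1}+O(h^{m+2})&\text{if }\alpha\neq0,\\[2pt]
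a^2Q(z)\,h^{2m-2}+O(h^{2m-1})&\text{if }\alpha=0.
\end{cases}
\]
For small $h>0$, all the terms of~(\ref{planar}) are thus non-zero and of the
same sign. This contradiction shows that $c=c_\alpha$.

If $\alpha$ were not real, we would have $p=\frac12+b\sqrt{-1}$ with $b\neq0$, and
\[
f(t)=\frac{|p|^2(1-t)^2}{1-2\sqrt t\,\cos(b\log t)+t}.
\]
This function tends to $|p|^2$ as $t\to0$, but is smaller than $|p|^2$ at those
$t<1$ where the cosine is $-1$. So it is not increasing. Hence $\alpha$ is real,
and theorem~\ref{hp} gives (d).\eop

\section{The Rigidity of the Connections}

Theorem~\ref{pontryagin} leaves us with the {\em WYD} metrics. Their standard
connections on $\M$ are curved unless $\alpha=\pm1$, but there might be other
connections that are flat. We decide this by solving~(\ref{linear}) at the single
point $\rho_0$, where every monotone metric is $N\Tr(XY)$. Throughout this
section $N\geq3$.

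For a unit vector $v\in\mathbb C^N$, let $Z_v=vv^*-{\bf1}/N$. Let the group
$G_v=SU(v^\perp)$ act on $\A_0$ by conjugation.

\begin{lemma}\label{centre}
The symmetric tensors $K$ on $T_{\rho_0}\M$ such that $K_{Z_v}$ commutes with
$G_v$ for every $v$ form a space of dimension at most one.
\end{lemma}
\pf We have $\A_0=\mathbb RZ_v\oplus T_v\oplus W_v$. Here
$T_v=\{uv^*+vu^*:u\perp v\}$ is the tangent space at $Z_v$ to the connected
manifold of all the $Z_v$, and $W_v$ consists of the traceless Hermitian matrices
supported on $v^\perp$. These are irreducible real representations of $G_v$, of
distinct dimensions $1$, $2N-2$ and $N(N-2)$. So the self-adjoint operator
$K_{Z_v}$ acts on them by scalars $k_0(v)$, $k_1(v)$ and $k_2(v)$.

The derivative of $g(K_{Z_v}Z_v,Z_v)$ in a direction $X\in T_v$ is
$3g(K_{Z_v}Z_v,X)=0$. Hence $k_0$ does not depend on $v$. It is enough to show
that $k_0=0$ implies $K=0$. Differentiating $K_{Z_v}Z_v=0$ gives $k_1(v)=0$. For
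a unit vector $u\perp v$ we have $Z_u=-Z_v/(N-1)+Y$ with $0\neq Y\in W_v$, so
\[
0=g(K_{Z_u}Z_u,Z_v)=g(K_{Z_v}Z_u,Z_u)=k_2(v)\,g(Y,Y).
\]
Thus $K_{Z_v}=0$ for all $v$. Since the $Z_v$ span $\A_0$, we get $K=0$.\eop

For the metric $g^\alpha$, write $\nabla^{(\alpha)}=D+K^\alpha$. Equation
(\ref{gauss}) reads
\begin{equation}\label{gaussalpha}
S=-K^\alpha\wedge K^\alpha-\tfrac14\alpha^2\Lambda .
\end{equation}
The tensor $K^\alpha$ is the tangential part of
$\hat K^\alpha=\frac12(\hat\nabla^{(\alpha)}-\hat\nabla^{(-\alpha)})$. For
constant fields, $\hat\nabla^{(\alpha)}_XY=(d\ell_\alpha)^{-1}d^2\ell_\alpha(X,Y)$.
If $X$ and $Y$ both commute with $\rho$, this gives
\begin{equation}\label{jordan}
\hat K^\alpha_XY=-\tfrac14\alpha\,\rho^{-1}(XY+YX).
\end{equation}
In particular, for $\rho=\operatorname{diag}(\lambda_i)$ and traceless
$X=\operatorname{diag}(x_i)$ we have
$g^\alpha(K^\alpha_XX,X)=-\frac12\alpha\sum_ix_i^3/\lambda_i^2$. As $N\geq3$, this
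cubic does not vanish identically on $\sum_ix_i=0$ when $\alpha\neq0$. So in that
case $K^\alpha$ is nowhere zero. At $\rho_0$, equation~(\ref{jordan}) holds for
all $X,Y$, and $\hat R=-\hat K^\alpha\wedge\hat K^\alpha$ becomes, in terms of
matrix commutators,
\begin{equation}\label{central}
\hat R_{\rho_0}(X,Y)Z=-\tfrac1{16}N^2\alpha^2\,[[X,Y],Z].
\end{equation}

\begin{lemma}\label{generic}
Let $g=g^\alpha$ with $\alpha\neq0$. The following hold for all $\rho$ in a dense
open subset of $\M$.
\begin{itemize}
\item[(a)] If $S_\rho=-K\wedge K-\beta\Lambda$ with $K$ symmetric, then
$\beta=\alpha^2/4$ and $K=\pm K^\alpha_\rho$.
\item[(b)] A self-adjoint operator on $T_\rho\Mh$ that commutes with every
$\hat R_\rho(X,Y)$ acts by a scalar on each of $T_\rho\M$ and $\mathbb R\nu$.
\end{itemize}
\end{lemma}
\pf The kernel of a linear map depending analytically on $\rho$ attains its least
dimension on a dense open set. Let $\mathcal L_\rho$ be the space of symmetric
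solutions $K$ of~(\ref{linear}) with $T=S_\rho$. At $\rho_0$, take $Z=Z_v$ and
$X,Y\in W_v$. Then $Z$ commutes with $X$ and $Y$, and by~(\ref{central}) the
equation reduces to $[\ad[X,Y],K_{Z_v}]=0$. The commutators $[X,Y]$ span the Lie
algebra of $G_v$, so $\dim\mathcal L_{\rho_0}\leq1$ by lemma~\ref{centre}.
Therefore $\dim\mathcal L_\rho\leq1$ on a dense open set.

Next, $S_{\rho_0}$ is not a multiple of $\Lambda$. Indeed, it is non-zero, but it
vanishes on a linearly independent pair of diagonal matrices. By analyticity,
$S_\rho$ and $\Lambda_\rho$ are linearly independent on a dense open set.

Take $\rho$ in both sets, and $K$ as in (a). By lemma~\ref{identities}, both $K$
and $K^\alpha_\rho$ lie in $\mathcal L_\rho$. So $K=\lambda K^\alpha_\rho$ for some
real $\lambda$, and (\ref{gaussalpha}) gives
$S+\beta\Lambda=\lambda^2(S+\frac14\alpha^2\Lambda)$. Hence $\lambda^2=1$ and
$\beta=\alpha^2/4$.

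For (b), the operators that are scalar on the two subspaces commute with
$\hat R_\rho(X,Y)$ at every $\rho$, and they form a space of dimension two. At
$\rho_0$ there are no others, by~(\ref{central}) and the irreducibility of $\A_0$
under $SU(N)$. So there are no others on a dense open set.\eop

\begin{theorem}\label{rigid}
Let $N\geq3$, and let $g$ be a monotone metric other than the Wigner-Yanase
metric. Suppose that a non-empty connected open subset of $\M$ carries a dual
pair of constant curvature $\kappa$. Then there is an $\alpha\in(0,3]$ such that
\[
g=g^\alpha,\qquad\kappa=\tfrac14(1-\alpha^2),\qquad
\{\nabla,\nabla^*\}=\{\nabla^{(\alpha)},\nabla^{(-\alpha)}\}.
\]
\end{theorem}
\pf By theorem~\ref{pontryagin}, $g=g^\alpha$ with $0<\alpha\leq3$.
By~(\ref{gauss}), $S=-K\wedge K-(\frac14-\kappa)\Lambda$. Lemma~\ref{generic}(a)
gives the value of $\kappa$, and shows that $K=\pm K^\alpha$ at a dense set of
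points. By continuity this holds at every point of the domain. Since $K^\alpha$
is nowhere zero, the sign is constant.\eop

The manifold $\Mh$ is almost as rigid.

\begin{theorem}\label{rigidcone}
Let $N\geq3$ and $\alpha\neq0$. A connected open subset of $(\Mh,\hat g^\alpha)$
carries at most two flat pairs. Each of them projects to $\nabla^{(\pm\alpha)}$
where the subset meets $\M$.
\end{theorem}
\pf Let $\hat K$ be the tensor of a flat pair. Consider a point $t\rho$ of its
domain, with $\rho$ as in lemma~\ref{generic}. Dilations are homotheties, so we
may take $t=1$. Since $[\hat K_\nu,\hat K_X]=-\hat R(\nu,X)=0$ for all $X$, the
operator $\hat K_\nu$ commutes with every $\hat R(X,Y)=-[\hat K_X,\hat K_Y]$. By
lemma~\ref{generic}(b) and symmetry, for $X,Y$ tangent to $\M$,
\[
\hat K_\nu\nu=b\nu,\qquad\hat K_\nu X=aX,\qquad\hat K_XY=K_XY+a\,g(X,Y)\nu,
\]
where $K$ is symmetric on $T_\rho\M$. Then $S=-K\wedge K-a^2\Lambda$, so
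$K=\pm K^\alpha$ and $a=\pm\alpha/2$. Also
$0=[\hat K_\nu,\hat K_X]\nu=a(a-b)X$, so $b=a$. This leaves four tensor fields,
distinct at every point and opposite in pairs. We conclude by continuity as
before.\eop

\section{The Condition of Flatness}

Only the Wigner-Yanase metric remains. The map $\rho\mapsto2\sqrt\rho$ identifies
$(\M,g^0)$ with an open part of a round sphere in $\A$ \cite{GibiliscoIsola1}.
This part lies in the hemisphere of positive trace. The classical Fisher geometry
makes an orthant of the sphere dually flat, which settles the local question. For
the global question we construct dual coordinates on a whole hemisphere.

The construction uses pairs of maps like the affine immersions and conormal maps
of Kurose \cite{Kurose}. A two-level state space is a warped product away from
its centre, so the lemma also extends the local theorem of Fujiwara
\cite{Fujiwara}.

\begin{lemma}\label{warped}
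Let $F_0$ be a point. For $1\leq d\leq n$, let $F_d=I_d\times F_{d-1}$ have the
metric $h_d=ds^2+w_d(s)^2h_{d-1}$, where $w_d$ is smooth and positive on the open
interval $I_d$. If $w_d$ is bounded for each $d<n$, then $F_n$ has a pair of
global dual coordinate systems.
\end{lemma}
\pf Given smooth functions $w>0$ and $r<0$ on an interval, there are positive
functions $u,\tilde u$ with
\begin{equation}\label{uu}
u\tilde u=w^2,\qquad u'\tilde u'=r .
\end{equation}
Indeed, take $u=we^y$ and $\tilde u=we^{-y}$, where $wy'=\sqrt{w'^2-r}$. Neither
$u'$ nor $\tilde u'$ can vanish.

We claim that for $0\leq d<n$ there are a constant $b>0$ and smooth maps
$\xi,\zeta:F_d\to\mathbb R^{d+1}$, each sending distinct points to distinct rays,
such that
\[
\xi\cdot\zeta=-b,\qquad\zeta\cdot d\xi=\xi\cdot d\zeta=0,\qquad
\sum_id\xi_i\otimes d\zeta_i=h_d .
\]
For $d=0$, take $\xi=1$ and $\zeta=-1$. Suppose that they are given on $F_{d-1}$,
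where $d<n$, and put $w=w_d$. Choose $\tilde b>b\sup w^2$, and let
$m=bw^2-\tilde b<0$. Solve~(\ref{uu}) with $r=m/(b\tilde b)$. Choose $v>0$ with
$v'/v=bu'\tilde u/m$, and put
\[
\tilde v=m/v,\qquad\Xi=(u\xi,v),\qquad Z=(\tilde u\zeta,\tilde v).
\]
Then $\Xi\cdot Z=-\tilde b$ and $Z\cdot d\Xi=(v'\tilde v-bu'\tilde u)\,ds=0$.
Hence also $\Xi\cdot dZ=0$, that is, $v\tilde v'=bu\tilde u'$. It follows that
$v'\tilde v'=b^2w^2r/m$, and
\[
\sum_id\Xi_i\otimes dZ_i=w^2h_{d-1}+\left(\frac{b^2w^2r}{m}-br\right)ds^2=h_d .
\]
The logarithmic derivatives of $v/u$ and $\tilde v/\tilde u$ are
$\tilde bu'/(mu)$ and $\tilde b\tilde u'/(m\tilde u)$, which never vanish. So the
ray through $\Xi$, or through $Z$, determines first the point of $F_{d-1}$ and
then $s$. This proves the claim.

Finally, take $\xi,\zeta,b$ on $F_{n-1}$, and solve~(\ref{uu}) with $w=w_n$ and
$r=-1/b$. The maps $\theta=u\xi$ and $\eta=\tilde u\zeta$ from $F_n$ to
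$\mathbb R^n$ satisfy $\sum_id\theta^i\otimes d\eta_i=h_n$, so they are local
diffeomorphisms. They are injective, because $\xi$ and $\zeta$ separate rays and
$u$ and $\tilde u$ are strictly monotone.\eop

With $I_d=(-\pi/2,\pi/2)$ and $w_d=\cos$, the manifold $F_n$ is an open
hemisphere. With $w_d=1$ or $w_d=\cosh$ on long finite intervals, it contains any
given ball of Euclidean or hyperbolic space. We can now prove the main result.

\begin{theorem}\label{main}
For a monotone metric $g$ with $N\geq3$, the following are equivalent:
\begin{itemize}
\item[(a)] $g$ is dually flat on some non-empty open subset of $\M$;
\item[(b)] $(\M,g)$ has a pair of global dual coordinate systems;
\item[(c)] $g$ is, up to a constant factor, the BKM or the Wigner-Yanase metric.
\end{itemize}
For the BKM metric, the only flat pair on any connected open set consists of the
exponential and mixture connections. For the Wigner-Yanase metric, no flat pair
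on $\M$ is unitarily invariant.
\end{theorem}
\pf Clearly (b) implies (a). If (a) holds and $g\neq g^0$, then
theorem~\ref{rigid} with $\kappa=0$ gives $\alpha=1$. This proves (c), and also
the statement about the {\em BKM} connections.

Now assume (c). The {\em BKM} metric has as global dual coordinates the traceless
parts of $\log\rho$ and of $\rho$. The Wigner-Yanase metric has global dual
coordinates by lemma~\ref{warped}, applied to the hemisphere.

Suppose that $g^0$ had a unitarily invariant flat pair on $\M$. At $\rho_0$, both
its tensor $K$ and the non-zero tensor $K^1$ would satisfy the hypothesis of
lemma~\ref{centre}. So $K=\lambda K^1$ there. Since $R=\frac14\Lambda$ for $g^0$,
equation~(\ref{gauss}) would give $\lambda^2K^1\wedge K^1=-\frac14\Lambda$. But
$K^1\wedge K^1$ is not a multiple of $\Lambda$ at $\rho_0$, by~(\ref{gaussalpha})
and~(\ref{central}).\eop

\section{Two-Level Systems}

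For $N=2$ the manifold $\M$ has dimension three, so $P$ always vanishes. Local
flat pairs always exist \cite{Fujiwara}, and we now determine when there is a
global one. Write the Bloch vector of $\rho$ as $(\sin s)\,{\bf n}$, with
$0\leq s<\pi/2$ and ${\bf n}\in S^2$. If $h$ is the unit round metric on $S^2$,
then
\[
g=ds^2+w(s)^2h,\qquad
w(s)=\sin s\,\sqrt{\tfrac12\,c\left(\tfrac{1+\sin s}{2},\tfrac{1-\sin s}{2}\right)} .
\]
The function $w$ is odd and analytic on $(-\pi/2,\pi/2)$, with $w'(0)=1$. Since
$f(t)\leq(1+t)/2$, we have $w(s)\geq\sin s$ for $s\geq0$.

\begin{theorem}\label{qubit}
For $N=2$, a monotone metric is dually flat on the whole of $\M$ if and only if
one of the following holds:
\begin{itemize}
\item[(a)] it has constant sectional curvature;
\item[(b)] $w'\geq1$, and the zero of $w'-1$ at $s=0$ has finite order divisible
by four.
\end{itemize}
In either case there are global dual coordinates. In case (b) there is a
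unitarily invariant flat pair.
\end{theorem}
\pf In case (a), $\M$ is a ball of radius $\pi/2$ in a space form. The curvature
is at most $1$, because $w\geq\sin s$. So the ball lies in a hemisphere when the
curvature is positive, and lemma~\ref{warped} applies whatever the sign.

In case (b), the function $w'^2-1$ has an even analytic square root $\chi$. Put
$y(s)=\int_0^s\chi/w$, which is even and analytic, and let
$\theta=we^y{\bf n}$ and $\eta=we^{-y}{\bf n}$. These maps are equivariant, and
they are smooth functions of $s{\bf n}$. The derivatives
$(we^{\pm y})'=(w'\pm\chi)e^{\pm y}$ are positive, with product $1$. So $\theta$
and $\eta$ are global dual coordinates.

Conversely, let $D\pm K$ be a flat pair on $\M$, and suppose that (a) fails. In
this proof let $\nu=\partial_s$, and let $X,Y$ be vector fields on $S^2$. Then
\[
R(X,Y)=\kappa_1\Lambda(X,Y),\qquad R(\nu,X)=\kappa_2\Lambda(\nu,X),
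\]
where $\kappa_1=(1-w'^2)/w^2$ and $\kappa_2=-w''/w$. By Schur's theorem and
analyticity, $\kappa_1\neq\kappa_2$ on a dense set. Apply~(\ref{linear}) with
$T=R-\kappa_2\Lambda$ and $Z=\nu$. It shows that $K_\nu$ commutes with the
rotations about $\nu$. Hence $K_\nu\nu$ is parallel to $\nu$, and $K_\nu X=aX$
for some function $a$ on $\M\setminus\{\rho_0\}$. Write
$K_XY=K'_XY+a\,g(X,Y)\nu$, with $K'_XY$ tangent to the spheres.

For $\nabla=D+K$ we have $\nabla_X\nu=\nabla_\nu X=(a+w'/w)X$. Its curvature thus
satisfies $0=R^\nabla(X,Y)\nu=(Xa)Y-(Ya)X$, so $a$ depends only on $s$. The
tangential part of $R^\nabla(\nu,X)Y$ is then $\partial_sK'_XY$. So $K'$ is a
fixed tensor on $S^2$. Its norm $|K'|_g=|K'|_h/w$ must stay bounded as $s\to0$,
and therefore $K'=0$. Now~(\ref{gauss}) gives $\kappa_1+a^2=0$, that is,
\[
w'^2-1=(aw)^2 .
\]
In particular $w'\geq1$.

Take a diameter $\gamma$, parametrised by signed arc length $s$ from $\rho_0$,
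and a parallel unit field $V$ normal to it. The function
$\chi(s)=w(s)\,g(K_{\dot\gamma}V,V)$ is smooth. It equals $w(|s|)\,a(|s|)$ for
$s\neq0$, so it is even. Its square $w'^2-1$ is analytic, and is not identically
zero because (a) fails. Hence $\chi$ vanishes at $0$ to a finite even order,
which proves (b).\eop

For example, the Bures metric has $w=\sin s$ and is globally dually flat. The
largest monotone metric $g^3$ has $w=\tan s$ and is not. For their mixture with
weights $\frac23$ and $\frac13$ we find, with $z=\sec^2s$,
\[
w'^2-1=\frac{(z-1)^2(z^2+2z+4)}{3z(z+2)} ,
\]
so (b) holds. Thus for $N=2$ even a unitarily invariant flat pair does not force
the {\em BKM} metric.

\section{Discussion}

For each fixed $N\geq3$, the space of invertible density matrices carries, up to
a factor, exactly one unitarily invariant dually flat structure with a monotone
metric. The exponential and mixture connections, which are the starting point of
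\cite{GrasselliStreater}, are here part of the conclusion. If invariance is
dropped, the Wigner-Yanase metric is the only other possibility. In particular,
for $N\geq3$ the Bures metric is not the Hessian of a potential in any coordinate
system near any state.

Our results also bear on the choice among the definitions of quantum
$\alpha$-connections. Grasselli and Streater asked for a family that is flat on
$\Mh$ and dual with respect to the {\em BKM} metric. The two candidates they
proposed were ruled out in \cite{Grasselli,Jencova2}. Theorem~\ref{rigidcone}
rules out every candidate for $N\geq3$, since only finitely many connections have
these properties. If the metric is allowed to vary, then theorem~\ref{rigid} gives
an intrinsic characterisation. Apart from the Wigner-Yanase case, the triples
$(g^\alpha,\nabla^{(\alpha)},\nabla^{(-\alpha)})$ are the only dual geometries of
constant curvature with a monotone metric.

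We have not classified the flat pairs of the Wigner-Yanase metric, which is a
problem about the round sphere. Nor have we treated submanifolds of $\M$, where
other dually flat examples occur, since on the diagonal states every monotone
metric reduces to the Fisher metric.

\end{document}
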